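\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\diam}{\operatorname{diam}}

\title{Growth of Morse subgroups in finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an infinite Morse subgroup of infinite index in a finitely generated group $G$. With no hypothesis on $G$, we prove that the ball of radius $n$ has at least $\lambda_H^n\exp(n^{1-o(1)})$ elements, where $\lambda_H$ is the growth rate of $H$. If the contraction function $\rho$ of $H$, which is always sublinear, satisfies $\sum\rho(r)/r^2<\infty$, then $G$ has strictly larger growth rate than $H$. The condition on $\rho$ can be dropped when $G$ is acylindrically hyperbolic, has the rapid decay property, or has a bounded combing. These results extend the growth rate gap of Cordes, Russell, Spriano, and Zalloum for stable subgroups of Morse local-to-global groups. The main tool is a product inequality for a weighted count of double cosets.
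\end{abstract}

\maketitle

\section{Introduction}

In a negatively curved group, a convex subgroup of infinite index occupies an exponentially small part of each large ball. This paper asks how much of that survives when the negative curvature is only assumed along the subgroup.

Let $A$ be a finite generating set of a group $G$. For $H\le G$, write $f_{H,A}(n)$ for the number of elements of $H$ of word length at most $n$. The \emph{growth rate} of $H$ is
\[\lambda_{H,A}=\limsup_{n\to\infty}\sqrt[n]{f_{H,A}(n)},\]
and $H$ has a \emph{growth rate gap} if $\lambda_{H,A}<\lambda_{G,A}$ for every choice of $A$.

Dahmani, Futer, and Wise established the gap for infinite index quasi-convex subgroups of non-elementary hyperbolic groups \cite{DFW}. Cordes, Russell, Spriano, and Zalloum extended it to stable subgroups of Morse local-to-global groups, provided $G$ is virtually torsion-free or $H$ is residually finite \cite{CRSZ}. They asked whether this proviso is needed, and whether the local-to-global property is needed \cite[Problem 5]{CRSZ}. Han and Liu removed the proviso \cite{HL}. Towards the second question, Legaspi treated groups with a constricting element \cite{Leg}, and Ragosta treated stable subgroups $H$ for which $\langle H,g\rangle\cong H*\langle g\rangle$ for some $g$ of infinite order \cite{Rag}. Each of these results assumes something about $G$ far away from $H$. Our first two theorems do not.

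\subsection{Statement of Results}
A subgroup $H$ is \emph{Morse} if quasi-geodesics with endpoints in $H$ stay within a distance of $H$ that depends only on their constants. The stable subgroups of Durham and Taylor \cite{DT} are exactly the Morse subgroups that are hyperbolic \cite[Theorem 4.8]{Tran}. Peripheral subgroups of relatively hyperbolic groups are also Morse, and need not be stable.

A growth rate gap says that $f_{G,A}(n)\ge\lambda_{H,A}^n\exp(cn)$ for some $c>0$. We show that in every finitely generated group this holds with $n^{1-\varepsilon}$ in place of $cn$.

\begin{introthm}[An almost exponential gap in every group]\label{thm:A}
Let $G$ be a group with finite generating set $A$, and let $H$ be an infinite Morse subgroup of infinite index. For every $\varepsilon>0$ and all sufficiently large $n$,
\[f_{G,A}(n)\ \ge\ \lambda_{H,A}^{\,n}\,\exp\bigl(n^{1-\varepsilon}\bigr).\]
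\end{introthm}

The trivial subgroup of $\mathbb Z^2$ shows that $H$ must be assumed infinite. If $H$ is stable, then its growth series is rational \cite{Rag}, so $f_{H,A}(n)/\lambda_{H,A}^n$ is bounded by a polynomial. In that case Theorem \ref{thm:A} gives $f_{H,A}(n)/f_{G,A}(n)\le\exp(-n^{1-\varepsilon})$ for every $\varepsilon>0$ and all large $n$.

The loss in the exponent is governed by the \emph{contraction function} $\rho_H(r)$. This measures the diameter of the closest point projection to $H$ of balls that avoid $H$ and are centered within distance $r$ of it; see Definition \ref{def:contraction}. Arzhantseva, Cashen, Gruber, and Hume showed that being Morse is equivalent to having a sublinear contraction function \cite{ACGH}. A little more than sublinearity removes the loss.

\begin{introthm}[Growth rate gap for summably contracting subgroups]\label{thm:B}
Let $H$ be an infinite Morse subgroup of infinite index in a finitely generated group $G$. Suppose that for some finite generating set of $G$,
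\begin{equation}\label{eq:summable}
\sum_{r=1}^\infty\frac{\rho_H(r)}{r^2}<\infty .
\end{equation}
Then $\lambda_{H,A}<\lambda_{G,A}$ for every finite generating set $A$ of $G$.
\end{introthm}

For example, \eqref{eq:summable} holds if $\rho_H(r)=O(r/(\log r)^{1+\varepsilon})$. It also holds if the lower divergence of $H$ is at least $r(\log r)^{1+\varepsilon}$; see Lemma \ref{lem:divergence}. Taking $H$ to be cyclic, we obtain lower bounds on the growth of $G$ itself.

\begin{introcor}[Growth of groups with a Morse element]\label{cor:C}
Let $G$ be a finitely generated group that is not virtually cyclic, and let $g\in G$ generate an infinite Morse subgroup. Then $f_{G,A}(n)\ge\exp(n^{1-\varepsilon})$ for every $\varepsilon>0$ and all large $n$. If $\langle g\rangle$ satisfies \eqref{eq:summable}, then $G$ has exponential growth.
\end{introcor}

In several large classes of groups we obtain the gap with no condition on $\rho_H$.

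\begin{introthm}[Growth rate gap without summability]\label{thm:D}
Let $H$ be an infinite Morse subgroup of infinite index in a finitely generated group $G$. Then $\lambda_{H,A}<\lambda_{G,A}$ for every finite generating set $A$ in each of the following cases.
\begin{enumerate}
\item $G$ is acylindrically hyperbolic.
\item $G$ has the rapid decay property.
\item Some Cayley graph of $G$ contains a quasi-geodesic ray whose contraction function is $O(r^\alpha)$ for some $\alpha<1$.
\item $G$ has a bounded quasi-geodesic combing.
\item $G$ has the weak Morse local-to-global property and $H$ is stable.
\end{enumerate}
\end{introthm}

Case (1) applies to all such subgroups of $\operatorname{Out}(F_n)$, where \cite{Rag} covers the convex cocompact ones. In case (3) the ray need not be periodic, nor related to $H$. Case (4) includes all automatic groups. Case (5) is essentially the argument of Han and Liu. It takes only a few extra lines, and we include it so that Theorem \ref{thm:D} contains the gap theorems of \cite{CRSZ,HL} for word metrics.

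We do not settle \cite[Problem 5]{CRSZ} completely. If $H$ fails \eqref{eq:summable} and none of the cases of Theorem \ref{thm:D} applies, we prove only the bound of Theorem \ref{thm:A}.

\subsection{Outline of the proofs}
The usual route to a gap is to show that products $h_1gh_2g\cdots h_mg$, with $h_i\in H$ and $m$ arbitrary, are distinct. The Morse property controls such a product only at scales comparable to the lengths of the $h_i$. Nor is there a general combination theorem to fall back on: Ol'shanskii, Osin, and Sapir constructed non-cyclic groups with Morse elements in which all proper subgroups are cyclic \cite{OOS}.

We therefore multiply only two elements at a time, and we count double cosets instead of elements. Set
\[Z(n)=\sum_{HxH}\frac{\lambda_{H,A}^{-|x|}}{|H\cap xHx^{-1}|},\]
where $x$ runs over shortest representatives of the double cosets that meet the ball of radius $n$. Given two such representatives $x,y$ and an element $h\in H$ of length about $k$, we show that the cosets $H$ and $xhyH$ determine the middle coset $xH$ up to $O(n/k)$ choices. This requires $k$ to exceed a sublinear function of $n$ built from $\rho_H$. The weight $\lambda_{H,A}^{-|h|}$ that $h$ costs is repaid by the number of choices for $h$, and we arrive at
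\[Z(2n+2k)\ \ge\ c\,\frac{k^2}{n}\,Z(n)^2 .\]
Taking $k=n$ shows that $Z$ is unbounded. Taking $k=o(n)$ then doubles $\log Z$ while multiplying $n$ by only $2(1+k/n)$. Iteration gives Theorem \ref{thm:A}, and \eqref{eq:summable} makes the product of the factors $1+k/n$ converge, which gives Theorem \ref{thm:B}.

By Theorem \ref{thm:A}, the gap also follows from any upper bound $f_{G,A}(n)\le\lambda_{G,A}^n\exp(Cn^\alpha)$ with $\alpha<1$. This is how we prove cases (1)--(3) of Theorem \ref{thm:D}. In cases (4) and (5) we construct a free monoid directly.

\subsection{A comparison with extension arguments}
Joining two elements by a contracting segment is the idea behind Yang's extension lemma \cite{Yang}. Closest to our method is the work of Ding and Yang \cite{DYa}, who use connectors of sublinear length to bound the growth function of an acylindrically hyperbolic group from above. Subsection \ref{subsec:upper} follows the same lines. What is different in Theorems \ref{thm:A} and \ref{thm:B} is that the connector ranges over a whole annulus of $H$, and that passing to double cosets lets the construction be repeated at every scale. Condition \eqref{eq:summable} is the one found by de Bruijn and Erd\H{o}s for nearly subadditive sequences \cite{dBE}, and it arises here for the same reason.

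In acylindrically hyperbolic groups, Ragosta proves the gap for stable subgroups that have quasi-convex orbits in a suitable hyperbolic space and admit a transverse WPD element \cite{Rag}. Ding and Yang prove a gap for the set of elements whose displacement in such a space is small relative to their word length, and show that generic geodesics return often to WPD axes \cite{DYb}. Their results may offer another route to case (1) of Theorem \ref{thm:D}. Our proof uses no information on how $H$ acts on a hyperbolic space.

\subsection{Open Problems}

\begin{problem}
Can a group of subexponential growth that is not virtually cyclic contain a Morse element? This is the cyclic case of what remains of \cite[Problem 5]{CRSZ}. By Corollary \ref{cor:C}, the growth function of such a group would be $\exp(n^{1-o(1)})$.
\end{problem}

\begin{problem}
Does every Morse subgroup of a finitely presented group satisfy \eqref{eq:summable}?
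\end{problem}

\subsection{Outline of the paper}
Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:projections} contains estimates on projections. Section \ref{sec:product} proves the product inequality, and Section \ref{sec:growth} deduces Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:applications} proves Theorem \ref{thm:D}.

\section{Background}\label{sec:background}

\subsection{Word metrics and paths}
Throughout, $G$ is a group with identity $e$ and finite symmetric generating set $A$. We write $d$ for the word metric, $|x|=d(e,x)$, and
\[B(r)=\{x\in G: |x|\le r\},\qquad N_r(Y)=\{x\in G: d(x,Y)\le r\}.\]
When $A$ is fixed we drop it from $f_{H,A}$ and $\lambda_{H,A}$. Since $f_G$ is submultiplicative, $\lambda_G=\lim f_G(n)^{1/n}$.

A \emph{path} is an edge path in $\cay(G,A)$, recorded by its vertices as $\gamma=(v_0,\dots,v_m)$. For $S\subseteq G$, we write $\#(\gamma\cap S)$ for the number of indices $i$ with $v_i\in S$. For $\kappa\ge1$, the path is a \emph{$\kappa$-quasi-geodesic} if $|i-j|\le\kappa d(v_i,v_j)+\kappa$ for all $i,j$. We write $[x,y]$ for a geodesic from $x$ to $y$.

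\subsection{Morse subsets and contraction}

\begin{definition}[Morse and stable]
A non-empty subset $Y$ of $\cay(G,A)$ is \emph{Morse} with gauge $M$ if every $(\kappa,c)$-quasi-geodesic with endpoints in $Y$ stays within distance $M(\kappa,c)$ of $Y$. A path is \emph{$M$-Morse} if each of its subpaths is Morse with gauge $M$. A Morse subgroup is \emph{stable} if there is a gauge $M$ such that all geodesics between its elements are $M$-Morse.
\end{definition}

For $\emptyset\ne Y\subseteq G$ and $x\in G$, let $\pi_Y(x)$ be the set of points of $Y$ closest to $x$, and put
\[d_Y(x,y)=\diam\bigl(\pi_Y(x)\cup\pi_Y(y)\bigr).\]
The function $d_Y$ satisfies the triangle inequality, and $d(x,y)\le d(x,Y)+d_Y(x,y)+d(y,Y)$.

\begin{definition}[Contraction function]\label{def:contraction}
The \emph{contraction function} of $Y$ is
\[\rho_Y(r)=\sup\{d_Y(x,y): x,y\in G,\ d(x,y)\le d(x,Y)\le r\}.\]
We call $Y$ \emph{summably contracting} if $\sum_{r\ge1}\rho_Y(r)/r^2<\infty$.
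\end{definition}

The function $\rho_Y$ is non-decreasing, is at most $4r$, and is the same for all left translates of $Y$. We use one direction of the characterization of Morse subsets by contraction.

\begin{theorem}[{\cite[Theorem 1.4]{ACGH}}]\label{thm:ACGH}
If $Y\subseteq G$ is Morse, then $\rho_Y(r)=o(r)$.
\end{theorem}

\subsection{Transverse cosets}

\begin{definition}[Transverse cosets]
Two left cosets $xH$ and $yH$ are \emph{transverse} if their common stabilizer $xHx^{-1}\cap yHy^{-1}$ is finite.
\end{definition}

Tran proved that Morse subgroups, which he calls strongly quasiconvex, have finite width.

\begin{theorem}[{\cite[Theorem 4.21]{Tran}}]\label{thm:width}
If $H\le G$ is Morse, then there is a bound on the size of a set of left cosets of $H$ no two of which are transverse. In particular, if $H$ has infinite index, then $H\cap gHg^{-1}$ is finite for some $g\in G$.
\end{theorem}

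\begin{lemma}\label{lem:transverse}
For every $H\le G$ and $K\ge0$ there is $I\ge0$ such that $|N_K(P)\cap N_K(Q)|\le I$ for all transverse left cosets $P,Q$ of $H$.
\end{lemma}

\begin{proof}
After a translation we may assume that the intersection contains $e$. This leaves finitely many pairs $P,Q$, so it suffices to see that each intersection is finite. For each point $z$ in it, choose $b,b'\in B(K)$ with $zb\in P$ and $zb'\in Q$. If $z$ and $z'$ receive the same pair $(b,b')$, then $z'z^{-1}$ lies in the finite common stabilizer of $P$ and $Q$.
\end{proof}

\section{Projections to Morse subsets}\label{sec:projections}

In this section $Y\subseteq G$ is non-empty and $\rho=\rho_Y$ satisfies $\rho(r)=o(r)$. Our goal is a version of the geodesic image theorem of \cite{ACGH} whose error term is summable whenever $\rho$ is. The error term is
\[\beta(r)=\beta_Y(r)=\sqrt r+\sum_{j\ge0}\rho(2^j)\min\{1,\,r^2/4^{j}\},\qquad r\ge1.\]

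\begin{proposition}[Projections of quasi-geodesics]\label{prop:image}
For each $\kappa\ge1$ there is an integer $K\ge1$ with the following property. Let $r\ge1$, and let $\gamma=(v_0,\dots,v_m)$ be a $\kappa$-quasi-geodesic with endpoints in $N_r(Y)$.
\begin{enumerate}
\item If $v_0,v_m\in Y$, then $\gamma\subseteq N_K(Y)$.
\item If $Kr<i<m-Kr$, then $v_i\in N_K(Y)$.
\item $d_Y(v_0,v_m)\le K\beta(r)+\#(\gamma\cap N_K(Y))$.
\end{enumerate}
\end{proposition}

We prove this in Subsection \ref{subsec:image}. In Subsection \ref{subsec:summable} we show that summable contraction does not depend on the generating set, and relate it to divergence.

\subsection{Projections of quasi-geodesics}\label{subsec:image}

\begin{lemma}\label{lem:beta}
The function $\beta$ is non-decreasing and has the following properties.
\begin{enumerate}
\item $\beta(r)\ge\sqrt r\ge1$, and $\beta(tr)\le t^2\beta(r)$ for $t\ge1$.
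\item $\sum_{2^j\le r}\rho(2^j)\le\beta(r)$, and $\rho(r)\le\beta(2r)$.
\item $\beta(r)=o(r)$.
\item If $Y$ is summably contracting, then $\sum_i\beta(2^i)/2^i$ and $\sum_r\beta(r)/r^2$ converge.
\item If $\rho(r)=O(r^\alpha)$ with $1/2\le\alpha<1$, then $\beta(r)=O(r^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items are immediate from the definition. With $a_j=\rho(2^j)/2^j$ we have
\[\frac{\beta(2^i)}{2^i}=2^{-i/2}+\sum_{j\ge0}2^{-|i-j|}a_j .\]
The right side tends to $0$ because $a_j\to0$. It is summable if $(a_j)$ is, and it is $O(2^{(\alpha-1)i})$ if $a_j=O(2^{(\alpha-1)j})$. For a non-decreasing function $\phi\ge0$, the series $\sum\phi(r)/r^2$ and $\sum\phi(2^j)/2^j$ converge or diverge together. Items (3)--(5) follow.
\end{proof}

\begin{lemma}\label{lem:far}
Let $K_0\ge1$ be an integer such that $\rho(s)\le s/(2\kappa)$ for all $s\ge K_0$. Let $(v_0,\dots,v_m)$ be a $\kappa$-quasi-geodesic with endpoints in $N_r(Y)$ and with $d(v_i,Y)\ge K_0$ for all $i$. Then
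\[m\le7\kappa r\qquad\text{and}\qquad d_Y(v_0,v_m)\le13\kappa\,\beta(16\kappa r).\]
\end{lemma}

\begin{proof}
Note that $r\ge K_0\ge1$. Define $i_0=0$, $s_l=d(v_{i_l},Y)$, and $i_{l+1}=\min\{i_l+s_l,m\}$. Let $N\ge1$ be least with $i_N=m$. For $l<N$,
\begin{equation}\label{eq:step}
d_Y(v_{i_l},v_{i_{l+1}})\le\rho(s_l)\le s_l/(2\kappa).
\end{equation}
We have $s_l=i_{l+1}-i_l$ for $l<N-1$, and $s_{N-1}\le m-i_{N-1}+r$. So $\sum_{l<N}s_l\le m+r$, and
\[m\le\kappa\Bigl(2r+\frac{m+r}{2\kappa}\Bigr)+\kappa .\]
This gives $m\le7\kappa r$, and hence $s_l\le8\kappa r$ for all $l<N$.

If $l<l'<N$, then $i_{l'}-i_l=s_l+\dots+s_{l'-1}$, so \eqref{eq:step} gives $d(v_{i_l},v_{i_{l'}})\le s_l+s_{l'}+(i_{l'}-i_l)/(2\kappa)$. By the quasi-geodesic inequality,
\[s_l+\dots+s_{l'-1}\le2\kappa(s_l+s_{l'}+1).\]
Fix $j\ge0$, and suppose that $t\ge2$ of the numbers $s_0,\dots,s_{N-1}$ lie in $(2^{j-1},2^j]$. Applying the last inequality to the first and last of them gives $(t-1)2^{j-1}\le6\kappa2^j$, so $t\le13\kappa$. Only intervals with $2^j\le16\kappa r$ contain any of these numbers. Therefore
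\[d_Y(v_0,v_m)\le\sum_{l<N}\rho(s_l)\le13\kappa\sum_{2^j\le16\kappa r}\rho(2^j)\le13\kappa\,\beta(16\kappa r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:image}]
Take $K_0$ as in Lemma \ref{lem:far}, and let $K$ be an integer with $K\ge 8\kappa K_0+26\kappa(16\kappa)^2$. If $\gamma$ misses $N_{K_0}(Y)$, then Lemma \ref{lem:far} gives (3), while (1) and (2) are vacuous.

Otherwise let $v_a$ and $v_b$ be the first and last vertices in $N_{K_0}(Y)$. A vertex between them that is outside $N_{K_0}(Y)$ lies on a subpath to which Lemma \ref{lem:far} applies with $r=K_0$. Hence $v_a,\dots,v_b\in N_{8\kappa K_0}(Y)$, which proves (1). Next,
\[a\le7\kappa r\qquad\text{and}\qquad d_Y(v_0,v_a)\le13\kappa\,\beta(16\kappa r).\]
For $a>0$ this is Lemma \ref{lem:far}, because $d(v_a,Y)=K_0\le r$. For $a=0$ it follows from $d_Y(v_0,v_0)\le\rho(r)\le\beta(2r)$. The same bounds hold for $m-b$ and $d_Y(v_b,v_m)$, which proves (2). Finally $d_Y(v_a,v_b)\le b-a+2K_0$, and (3) follows from the triangle inequality and Lemma \ref{lem:beta}(1).
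\end{proof}

\subsection{Summable contraction}\label{subsec:summable}
Both lemmas below use the following observation, valid in any word metric. Let $d(x,y)\le d(x,Y)\le s$, let $p\in\pi_Y(x)$, and let $q\in\pi_Y(y)$. The geodesics $[p,x]$, $[x,y]$, $[y,q]$ have total length at most $4s$. For every $r$, their vertices in $N_r(Y)$ lie within distance $r$ of $p$, $y$, $q$ respectively. Moreover, a bound on $d(p,q)$ for all such $p,q$ bounds $d_Y(x,y)$ up to a factor of $2$.

\begin{lemma}[Change of generating set]\label{lem:invariance}
If $\rho'$ is the contraction function of $Y$ for another finite generating set, then $\rho'(s)=O(\beta(s))$. Hence being summably contracting does not depend on the generating set, and neither does having contraction function $O(r^\alpha)$ for some $\alpha<1$.
\end{lemma}

\begin{proof}
Let $d'$ be the other word metric, with $d/L\le d'\le Ld$. Take $x,y,p,q$ and the three geodesics as above, for the metric $d'$. Replacing each edge by a $d$-geodesic produces three $\kappa$-quasi-geodesics in $\cay(G,A)$ with endpoints in $N_{2Ls}(Y)$, where $\kappa$ depends only on $L$. Let $K$ be given by Proposition \ref{prop:image}. By the observation, each of the three paths has at most $C$ vertices in $N_K(Y)$, with $C$ depending only on $K$ and $L$. Thus $d(p,q)=d_Y(p,q)\le3K\beta(2Ls)+3C$. Now apply Lemma \ref{lem:beta}.
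\end{proof}

The next lemma is not needed for the main theorems. Fix an integer $t\ge2$. The \emph{lower divergence} $\Delta(r)$ of $Y$ is the least length of a path that stays at distance at least $r$ from $Y$, and whose endpoints are at distance exactly $r$ from $Y$ and at least $tr$ from each other; compare \cite{Tran}. If there is no such path, then $\Delta(r)=\infty$.

\begin{lemma}[Divergence criterion]\label{lem:divergence}
If $\sum_{r\ge1}1/\Delta(r)<\infty$, then $Y$ is summably contracting.
\end{lemma}

\begin{proof}
Take $x,y,p,q$ as in the observation and suppose $\Delta(r)>4s$. List in order the vertices of $[p,x][x,y][y,q]$ that lie in $N_r(Y)$. Consecutive ones are less than $tr$ apart, and the list consists of at most three consecutive blocks of diameter at most $r$. So $d(p,q)\le(2t+3)r$. Choosing $r$ as small as possible, we get
\[\rho(s)\le(4t+6)\bigl(1+|\{r\ge1:\Delta(r)\le4s\}|\bigr).\]
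Divide by $s^2$, sum over $s$, and use $\sum_{s\ge\Delta(r)/4}s^{-2}\le8/\Delta(r)$.
\end{proof}

\section{A product inequality for double cosets}\label{sec:product}

\begin{convention}
In this section and the next, $H$ is an infinite Morse subgroup of infinite index, $\lambda=\lambda_H$, and $\beta=\beta_H$. By Theorem \ref{thm:ACGH}, Section \ref{sec:projections} applies to $H$. We let $K$ be the constant of Proposition \ref{prop:image} for $Y=H$ and $\kappa=1$, and we put $V=|B(K)|$. The same $K$ works for every left coset of $H$.
\end{convention}

For a double coset $D=HxH$, choose a shortest element $x_D\in D$ and write $|D|=|x_D|$. Put $\nu(D)=|H\cap xHx^{-1}|\in\mathbb N\cup\{\infty\}$. This is the order of a point stabilizer for the transitive action of $H\times H$ on $D$. So it does not depend on $x$, and
\begin{equation}\label{eq:stabilizer}
|\{(a,b)\in H\times H: axb=z\}|=\nu(D)\qquad\text{for all }x,z\in D .
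\end{equation}

\begin{definition}[Weighted count of double cosets]
With the convention $1/\infty=0$, define
\[Z(n)=\sum_{|D|\le n}\frac{\lambda^{-|D|}}{\nu(D)} .\]
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}[Product inequality]\label{thm:product}
There are $c_0>0$ and $C_0\ge1$ such that
\[Z(2n+2k)\ \ge\ c_0\,\frac{k^2}{n}\,Z(n)^2\]
for all positive integers $n,k$ with $C_0\beta(n)\le k\le n$.
\end{theorem}

Subsection \ref{subsec:annuli} supplies a factor $k$, Subsection \ref{subsec:chains} supplies a factor $k/n$, and Subsection \ref{subsec:proof} combines them.

\subsection{Annuli in $H$}\label{subsec:annuli}
The first ingredient is the standard submultiplicativity argument for the divergence of the Poincar\'e series of a quasi-convex subgroup; compare \cite{DPPS,HL}.

\begin{lemma}\label{lem:annuli}
There is $c_1>0$ such that $f_H(n)\ge c_1\lambda^n$ for all $n\ge0$, and
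\[\sum_{h\in H,\ k\le|h|\le2k}\lambda^{-|h|}\ \ge\ c_1k\qquad\text{for all integers }k\ge8K.\]
\end{lemma}

\begin{proof}
Let $T_n$ be the set of elements $v_i^{-1}v_{i+n}$, where $(v_0,\dots,v_m)$ is a geodesic with endpoints in $H$. Since $H$ is infinite, $T_n$ is non-empty. As $T_{n+n'}\subseteq T_nT_{n'}$, Fekete's lemma gives $|T_n|\ge\tau^n$, where $\tau=\lim|T_n|^{1/n}\ge1$. Every element of $H$ of length $n$ lies in $T_n$, so $\tau\ge\lambda$.

Let $H_n=\{h\in H: n-2K\le|h|\le n+2K\}$. By Proposition \ref{prop:image}(1), $T_n\subseteq B(K)H_nB(K)$. Hence $|H_n|\ge\lambda^n/V^2$, which implies the first assertion. It also gives $\sum_{h\in H_n}\lambda^{-|h|}\ge\lambda^{-2K}/V^2$. Sum this over the at least $k/2$ integers $n\in[k+2K,2k-2K]$. Each $h$ is counted at most $4K+1$ times, and the second assertion follows.
\end{proof}

\subsection{Chains of cosets}\label{subsec:chains}

\begin{definition}[Chain]
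A triple $(P,Q,R)$ of left cosets of $H$ is an \emph{$(n,k)$-chain} if $Q$ is transverse to both $P$ and $R$, and there are $p\in P$ and $q\in R$ with
\[p,q\in N_n(Q),\qquad d(p,q)\le4n,\qquad d_Q(p,q)\ge k .\]
\end{definition}

\begin{proposition}[Few middle cosets]\label{prop:chains}
There is $C\ge8K$ with the following property. If $n,k$ are positive integers with $k\ge C\beta(n)$, then for any left cosets $P,R$ there are at most $10Vn/k$ cosets $Q$ such that $(P,Q,R)$ is an $(n,k)$-chain.
\end{proposition}

The points $p$ and $q$ depend on $Q$. The proof shows that a single geodesic from $P$ to $R$ nevertheless runs along every possible $Q$.

\begin{proof}
Let $I$ be the constant of Lemma \ref{lem:transverse} for $K$, and let $C=2(588K^3+2I)$. We may assume that some chain $(P,Q,R)$ exists. Then we can fix $p_0\in P$ and $q_0\in R$ with $d(p_0,q_0)\le4n$, and a geodesic $\gamma_0$ between them.

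Now let $(P,Q,R)$ be any $(n,k)$-chain, with points $p,q$ as in the definition.

\begin{claim}\label{claim:long}
If $p'\in P$ and $q'\in R$ lie in $N_{14Kn}(Q)$, then every geodesic $\gamma$ from $p'$ to $q'$ has at least $k/2$ vertices in $N_K(Q)$.
\end{claim}

Indeed, by Proposition \ref{prop:image}(1) we have $[p,p']\subseteq N_K(P)$ and $[q',q]\subseteq N_K(R)$. By transversality, each of these two geodesics has at most $I$ vertices in $N_K(Q)$. Applying Proposition \ref{prop:image}(3) to $[p,p']$, $\gamma$, and $[q',q]$ gives
\[k\le d_Q(p,q)\le3K\beta(14Kn)+2I+\#(\gamma\cap N_K(Q)).\]
By Lemma \ref{lem:beta}(1), $3K\beta(14Kn)+2I\le(588K^3+2I)\beta(n)\le k/2$. This proves the claim.

We next show that $d(p,p_0)\le8Kn+1$. Suppose not, and let $v$ be the vertex of $[p,p_0]$ at distance $4Kn+1$ from $p$. Both $p$ and $p_0$ lie in $P\cap N_{4n}(R)$. So Proposition \ref{prop:image}(1) gives $v\in N_K(P)$, and Proposition \ref{prop:image}(2) gives $v\in N_K(R)$. Choose $p'\in P$ and $q'\in R$ within distance $K$ of $v$. Their distance from $Q$ is at most $K+(4Kn+1)+n\le14Kn$. A geodesic between them has at most $2K+1<k/2$ vertices, contradicting Claim \ref{claim:long}.

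It follows that $p_0$ and $q_0$ lie within distance $(8Kn+1)+5n\le14Kn$ of $Q$. By Claim \ref{claim:long}, at least $k/2$ vertices of $\gamma_0$ lie in $N_K(Q)$. But $\gamma_0$ has at most $5n$ vertices, and each vertex is within distance $K$ of at most $V$ cosets. So there are at most $10Vn/k$ possibilities for $Q$.
\end{proof}

\subsection{Proof of the product inequality}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $C_0$ be the constant of Proposition \ref{prop:chains}, and let $C_0\beta(n)\le k\le n$. Let $\Theta$ be the finite set of triples $\theta=(D,h,E)$, where $D$ and $E$ are double cosets with $|D|,|E|\le n$ and $\nu(D),\nu(E)<\infty$, and where $h\in H$ satisfies $k\le|h|\le2k$. Put
\[z_\theta=x_Dhx_E,\qquad w(\theta)=\frac1{\nu(D)\nu(E)} .\]

Let $F$ be a double coset that contains some $z_\theta$. We will show that
\begin{equation}\label{eq:fiber}
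\nu(F)\sum_{\theta:\ z_\theta\in F}w(\theta)\ \le\ \frac{10Vn}{k};
\end{equation}
in particular, $\nu(F)$ is finite. Fix $z\in F$, and let $\Omega$ be the set of $(a,\theta,b)\in H\times\Theta\times H$ with $az_\theta b=z$. Give $(a,\theta,b)$ the weight $w(\theta)$. By \eqref{eq:stabilizer}, the left side of \eqref{eq:fiber} is the total weight of $\Omega$.

To $(a,(D,h,E),b)\in\Omega$ we assign the coset $Q=ax_DH$. Then $(H,Q,zH)$ is an $(n,k)$-chain. Transversality holds because the pairs $(H,Q)$ and $(Q,zH)$ are translates of $(H,x_DH)$ and $(H,x_EH)$. For the points, take $p=a$ and $q=ax_Dhx_E$. They lie in $N_n(Q)$, and $d(p,q)\le2n+2k\le4n$. Since $x_D$ and $x_E$ are shortest in their double cosets, $ax_D\in\pi_Q(p)$ and $ax_Dh\in\pi_Q(q)$. Hence $d_Q(p,q)\ge|h|\ge k$.

By Proposition \ref{prop:chains}, it remains to show that the elements of $\Omega$ assigned to a given coset $Q=uH$ have total weight at most $1$. For such an element there is a unique factorization $h=h_1h_2$ in $H$ with
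\[u=ax_Dh_1\qquad\text{and}\qquad u^{-1}z=h_2x_Eb .\]
Thus $D=HuH$ and $E=Hu^{-1}zH$ are determined by $Q$. By \eqref{eq:stabilizer}, there are at most $\nu(D)$ choices for $(a,h_1)$ and at most $\nu(E)$ choices for $(h_2,b)$. These choices determine the element of $\Omega$, whose weight is $1/(\nu(D)\nu(E))$. This proves \eqref{eq:fiber}.

If $z_\theta\in F$, then $|F|\le|D|+|h|+|E|\le2n+2k$. Since $\lambda\ge1$ and $k\ge8K$, Lemma \ref{lem:annuli} and \eqref{eq:fiber} give
\[c_1k\,Z(n)^2\ \le\ \sum_{\theta\in\Theta}w(\theta)\lambda^{-|D|-|h|-|E|}\ \le\ \sum_{|F|\le2n+2k}\lambda^{-|F|}\sum_{\theta:\ z_\theta\in F}w(\theta)\ \le\ \frac{10Vn}{k}\,Z(2n+2k).\]
The theorem follows with $c_0=c_1/(10V)$.
\end{proof}

\section{The growth rate of a Morse subgroup}\label{sec:growth}

Theorems \ref{thm:A} and \ref{thm:B} are both consequences of the following estimate. Write
\[S(n)=\sum_{l\ge0,\ 2^l\le n}\frac{\beta(2^l)}{2^l}.\]

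\begin{theorem}\label{thm:quantitative}
There are $c,C>0$ such that for all sufficiently large $n$,
\[f_G(n)\ \ge\ c\,\lambda^n\exp\Bigl(\frac{cn}{\exp(C\,S(n))}\Bigr).\]
\end{theorem}

\begin{proof}
The sets $x_D\bigl(H\cap B(n-|D|)\bigr)$ with $|D|\le n$ are disjoint subsets of $B(n)$. So Lemma \ref{lem:annuli} gives
\begin{equation}\label{eq:ball}
f_G(n)\ge c_1\lambda^nZ(n),
\end{equation}
and it suffices to bound $Z$ from below.

Let $c_0,C_0$ be as in Theorem \ref{thm:product}, with $C_0$ increased so that $c_0C_0^2\ge1$. Put $k(n)=\lceil C_0\beta(n)\rceil$. Since $\beta(n)=o(n)$, there is $n_*$ such that $k(n)\le n$ for all $n\ge n_*$. For these $n$ we apply Theorem \ref{thm:product} with $k=n$ and with $k=k(n)$. As $k(n)^2\ge C_0^2n$, we obtain
\[Z(4n)\ge c_0n\,Z(n)^2\qquad\text{and}\qquad Z(2n+2k(n))\ge Z(n)^2 .\]
The function $Z$ is non-decreasing, and by Theorem \ref{thm:width} it is eventually positive. The first inequality therefore shows that $Z(n)\to\infty$. Fix $n_0\ge n_*$ with $\log Z(n_0)\ge1$, and define $n_{j+1}=2n_j+2k(n_j)$. The second inequality gives
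\[\log Z(n_j)\ge2^j\qquad\text{for all }j\ge0 .\]

Given $n\ge n_0$, choose $j$ with $n_j\le n<n_{j+1}$. Since $n_{j+1}\le4n_j$,
\[n\le4n_j=4n_0\,2^j\prod_{i<j}\Bigl(1+\frac{k(n_i)}{n_i}\Bigr)\le4n_0\,2^j\exp\Bigl(\sum_{i<j}\frac{k(n_i)}{n_i}\Bigr).\]
Each interval $[2^l,2^{l+1})$ contains at most one $n_i$, because $n_{i+1}\ge2n_i$. For $n_i$ in this interval, $k(n_i)\le2C_0\beta(n_i)\le8C_0\beta(2^l)$. The last sum is therefore at most $8C_0S(n)$, and
\[\log Z(n)\ \ge\ 2^j\ \ge\ \frac{n}{4n_0\exp(8C_0S(n))}.\]
Together with \eqref{eq:ball}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The sum $S(n)$ has at most $1+\log_2n$ terms, and these tend to $0$ by Lemma \ref{lem:beta}(3). So $S(n)=o(\log n)$ and $\exp(CS(n))=n^{o(1)}$. Now apply Theorem \ref{thm:quantitative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:invariance}, $H$ is summably contracting with respect to $A$. By Lemma \ref{lem:beta}(4), $S(n)$ is bounded. Theorem \ref{thm:quantitative} then gives $c'>0$ with $f_G(n)\ge c\lambda^n\exp(c'n)$ for all large $n$. Hence $\lambda_G\ge\lambda\exp(c')>\lambda$.
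\end{proof}

Corollary \ref{cor:C} is the case $H=\langle g\rangle$ of these two theorems, since $\lambda_H\ge1$.

\section{Applications to classes of groups}\label{sec:applications}

We finish by proving Theorem \ref{thm:D}. Cases (1)--(3) are treated in Subsection \ref{subsec:upper}, and cases (4) and (5) in Subsection \ref{subsec:combing}.

\subsection{Upper bounds on the growth function}\label{subsec:upper}
Recall that $G$ has the \emph{rapid decay property} if there are $C,t>0$ such that $\|\phi*\psi\|_2\le Cn^t\|\phi\|_2\|\psi\|_2$ whenever $n\ge1$, $\phi$ is supported in $B(n)$, and $\psi\in\ell^2(G)$. An isometric action is \emph{acylindrical} if for each $\varepsilon$ there are $R,N$ such that, for any two points at distance at least $R$, at most $N$ elements move both points by at most $\varepsilon$. An \emph{acylindrically hyperbolic} group acts acylindrically on a geodesic hyperbolic space with infinitely many independent loxodromic elements \cite[Theorem 1.1]{Osin}.

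We claim no originality for the arguments in the next lemma. The rapid decay case is an instance of \cite[Proposition 4.1]{Sapir}, and the other case is an extension argument as in \cite{Yang,DYa}.

\begin{lemma}\label{lem:polynomial}
If $G$ is acylindrically hyperbolic or has the rapid decay property, then $f_G(n)/\lambda_G^n$ is bounded above by a polynomial.
\end{lemma}

\begin{proof}
It suffices to find $C,t>0$ with
\begin{equation}\label{eq:doubling}
f_G(n)^2\le Cn^tf_G(2n)\qquad\text{for all }n\ge1 .
\end{equation}
Indeed, $a(n)=f_G(n)/(C2^tn^t)$ then satisfies $a(n)^2\le a(2n)$, so $a(n)\le\lim_ja(2^jn)^{1/2^j}=\lambda_G^n$.

Suppose $G$ has the rapid decay property, and let $\chi$ be the indicator function of $B(n)$. Then
\[f_G(n)^2=\|\chi*\chi\|_1\le f_G(2n)^{1/2}\|\chi*\chi\|_2\le Cn^tf_G(2n)^{1/2}f_G(n),\]
which gives \eqref{eq:doubling} with different constants.

Suppose $G$ acts acylindrically on a geodesic space $X$ that is $\delta$-hyperbolic in the four point sense, with independent loxodromic elements $g_1,g_2,g_3$. Fix $o\in X$. By independence, the Gromov products $(g_i^ao\mid g_j^bo)_o$ with $i\ne j$ and $a,b\in\mathbb Z$ are bounded by some $E$. Put $u_i=g_i^m$, where $m$ is large and will be specified below.

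For each $p\in X$, at most one $i$ has $(p\mid u_io)_o>E+\delta$, and at most one $i$ has $(p\mid u_i^{-1}o)_o>E+\delta$. So for all $x,y\in B(n)$ we can choose $u\in\{u_1,u_2,u_3\}$ such that $z=xuy$ satisfies
\[(o\mid xuo)_{xo}\le E+\delta\qquad\text{and}\qquad(xo\mid zo)_{xuo}\le E+\delta .\]
If $d_X(o,uo)>2E+3\delta$, then $(xuo\mid zo)_{xo}>E+2\delta$, and the four point condition gives $(o\mid zo)_{xo}\le E+2\delta$. Likewise $(o\mid zo)_{xuo}\le E+2\delta$. Fix a geodesic $\gamma_z$ in $X$ from $o$ to $zo$, depending only on $z$. Then $xo$ and $xuo$ lie within distance $\varepsilon$ of points $\gamma_z(i)$ and $\gamma_z(j)$, where $i,j$ are integers and $\varepsilon$ depends only on $E$ and $\delta$.

Let $R,N$ be the acylindricity constants for $2\varepsilon$, and choose $m$ so that each $d_X(o,u_io)$ exceeds both $R$ and $2E+3\delta$. The geodesic $\gamma_z$ has length $O(n)$, and $|i-j|\le d_X(o,uo)+2\varepsilon$. So for given $z$ there are $O(n)$ possibilities for $(u,i,j)$. If $x$ and $x'$ give the same $(z,u,i,j)$, then $x^{-1}x'$ moves both $o$ and $uo$ by at most $2\varepsilon$, which leaves at most $N$ possibilities for $x$. Thus the map $(x,y)\mapsto z$ has fibers of size $O(n)$. Its image lies in $B(2n+\max_i|u_i|)$, and \eqref{eq:doubling} follows with $t=1$.
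\end{proof}

\begin{lemma}\label{lem:ray}
Let $Y$ be the vertex set of a quasi-geodesic ray, and suppose that $\rho_Y(r)=O(r^\alpha)$ with $3/4\le\alpha<1$. Then $f_G(n)\le\lambda_G^n\exp(O(n^\alpha))$.
\end{lemma}

\begin{proof}
We use two properties of $Y$, both preserved by a change of generating set. A ball of radius $r\ge1$ centered in $Y$ contains $O(r)$ points of $Y$, and for every large $k$ there are $y,y'\in Y$ with $4k\le d(y,y')\le5k$.

Let $\beta=\beta_Y$, and let $K$ be the constant of Proposition \ref{prop:image} for $Y$ and $\kappa=1$. By Lemma \ref{lem:beta}(5), there is $C_1\ge1$ such that $k=k(n)=\lceil C_1n^\alpha\rceil$ is at least $2(K\beta(n)+K+1)$ for all $n\ge1$. Choose $\tau\in(2,3)$ with $\tau^\alpha<2$. Let $n_0$ be a large integer, so that in particular $2n+5k\le\tau n$ for all $n\ge n_0$. Put
\[\mu=\lambda_G\exp(n_0^{-1/4}),\qquad W(n)=\sum_{x\in B(n)}\mu^{-|x|}.\]
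Since $\mu>\lambda_G$, the function $W$ is bounded. Below, $n\ge n_0$, and the constants $C_i$ do not depend on $n$ or $n_0$.

Let $y\in Y$, $x\in B(n)$, and $p\in\pi_Y(yx)$. At most $|x|-d(p,yx)+K+1$ vertices of $[y,yx]$ lie in $N_K(Y)$. So Proposition \ref{prop:image}(3) gives
\[d(y,p)+d(p,yx)\le|x|+k/2 .\]
Call $x$ \emph{good for $y$} if all of $\pi_Y(yx)$ is within distance $k$ of $y$. If $x$ is not good, then $x=(y^{-1}p)x_1$ with $p\in Y$, $d(y,p)\le2n$, and $|x_1|\le|x|-k/2$. The contribution of such $x$ to $W(n)$ is at most
\[C_2n\mu^{-k/2}W(n)\le C_2n\exp(-\sqrt n/2)\,W(n)\le W(n)/2,\]
provided $n_0$ is large.

Fix $y,y'\in Y$ with $4k\le d(y,y')\le5k$. For $x$ good for $y$ and $x'$ good for $y'$, put $z=x^{-1}y^{-1}y'x'$. Then $|z|\le|x|+|x'|+5k\le3n$. Fix a geodesic $\gamma_z$ from $e$ to $z$, depending only on $z$. Its translate $yx\gamma_z$ joins $yx$ to $y'x'$, and $d_Y(yx,y'x')\ge2k>K\beta(n)$. By Proposition \ref{prop:image}(3), some vertex $v$ of $\gamma_z$ satisfies $yxv\in N_K(Y)$. Also $d(y,yxv)\le4n$. Given $z$, there are $O(n)$ choices for $v$ and $O(n)$ choices for $yxv$, and these determine $x$ and $x'$. Hence
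\[W(n)^2/4\le C_3n^2\mu^{5k}\,W(2n+5k).\]
As $\mu\le3\lambda_G$, this gives $2\log W(n)\le\log W(2n+5k)+C_4n^\alpha$. We iterate from $n_0$ and use that $W$ is bounded, obtaining
\[\log W(n_0)\le C_4n_0^\alpha\sum_{i\ge0}2^{-i-1}\tau^{i\alpha}=C_5n_0^\alpha .\]
Therefore $f_G(n_0)\le\mu^{n_0}W(n_0)\le\lambda_G^{n_0}\exp(n_0^{3/4}+C_5n_0^\alpha)$ for all large $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}, cases (1)--(3)]
Fix $A$. By Lemma \ref{lem:polynomial}, or by Lemmas \ref{lem:invariance} and \ref{lem:ray}, there is $\alpha<1$ with $f_G(n)\le\lambda_G^n\exp(O(n^\alpha))$. If $\lambda_H=\lambda_G$, this contradicts Theorem \ref{thm:A} for $\varepsilon<1-\alpha$.
\end{proof}

\subsection{Combings and the weak local-to-global property}\label{subsec:combing}
A \emph{bounded quasi-geodesic combing} assigns to each $x\in G$ a $\kappa$-quasi-geodesic $\sigma_x$ from $e$ to $x$, for a fixed $\kappa$, so that $\sigma_x$ and $\sigma_y$ are at Hausdorff distance at most $\kappa d(x,y)$. A group has the \emph{weak Morse local-to-global property} if for all $M$ and $\kappa$ there are $L$ and $\kappa'$ such that any path whose subpaths of length less than $L$ are $M$-Morse $\kappa$-quasi-geodesics is a $\kappa'$-quasi-geodesic. The Morse local-to-global property of \cite{RST} asks in addition that the path be uniformly Morse.

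Dru\c{t}u, Spriano, and Zbinden showed that a bounded combing implies the weak property \cite{DSZ}, and the idea of using a combing to pass from local to global is theirs. We need a separate argument because geodesics in a Morse subgroup need not be uniformly Morse.

Let $H$ be an infinite Morse subgroup of infinite index. By Theorem \ref{thm:width}, we can fix $g\in G$ with $H\cap gHg^{-1}$ finite. In particular $g\notin H$.

\begin{proposition}\label{prop:free}
In cases (4) and (5) of Theorem \ref{thm:D}, there is $L\ge1$ such that
\[g^{\epsilon_0}h_1g^{\epsilon_1}\cdots h_mg^{\epsilon_m}\notin H\]
whenever $m\ge0$, $\epsilon_i=\pm1$, and each $h_i\in H$ has length at least $L$.
\end{proposition}

The proof rests on the fact that a quasi-geodesic cannot cut the corner between $H$ and $gH$.

\begin{lemma}[Corners]\label{lem:corner}
For each $\kappa\ge1$ there is $J$ with the following property. If a $\kappa$-quasi-geodesic has vertices $u,v$ with $d(u,H)\le|u|/10$ and $d(v,g^{\epsilon}H)\le|v|/10$, where $\epsilon=\pm1$, then it meets $B(J)$.
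\end{lemma}

\begin{proof}
Let $K$ be the constant of Proposition \ref{prop:image} for $H$ and $\kappa$, let $I$ be the constant of Lemma \ref{lem:transverse} for $K$, and let $\beta=\beta_H$. Choose $J\ge\max\{10K,|g|\}$ so that
\[3|g|+3K\beta(3r)+I+2+r/5<r\qquad\text{for all }r>J.\]
Suppose that the quasi-geodesic misses $B(J)$, and choose $u,v$ as in the statement with $|u|+|v|$ minimal. Name the two cosets $P,Q$, and rename the vertices if necessary, so that $d(u,P)\le|u|/10$, $d(v,Q)\le|v|/10$, and $r=|v|\ge|u|$.

Let $w$ be the first vertex in $N_K(Q)$ on the subpath from $u$ to $v$, or let $w=v$ if there is none. In both cases $d(w,Q)\le\min\{|w|,r\}/10$. Choose $o\in P$ with $|o|\le|g|$, and choose $p\in\pi_P(u)$. The points $o,p,u,w$ lie in $N_{3r}(Q)$. The geodesic $[o,p]\subseteq N_K(P)$, the geodesic $[p,u]$, and the subpath from $u$ to $w$ have at most $I$, $r/10+1$, and $1$ vertices in $N_K(Q)$ respectively. By Proposition \ref{prop:image}(3),
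\[|w|\le|o|+d(o,Q)+d_Q(o,w)+d(w,Q)\le3|g|+3K\beta(3r)+I+2+r/5<r .\]
Replacing $v$ by $w$ contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
The existence of $L$ does not depend on the generating set, so we use one for which the hypothesis holds. Let $\kappa$ be the constant of the combing in case (4), and let $\kappa=1$ in case (5). Take $K$ and $J\ge10K$ as in the proof of Lemma \ref{lem:corner}.

Suppose that a product as in the statement lies in $H$. Then $m\ge1$. Let $h_{m+1}$ be the inverse of the product. Put $p_0=e$ and $p_{i+1}=p_ig^{\epsilon_i}h_{i+1}$, so that $p_{m+1}=e$. Put $P_i=p_iH$, so that $P_{i+1}=p_ig^{\epsilon_i}H$. For $1\le t\le m+1$, let $\eta_t$ be a geodesic from $p_{t-1}g^{\epsilon_{t-1}}$ to $p_t$. It lies in $N_K(P_t)$.

\emph{Case (4).} Let $J'=J+\kappa|g|$ and $L=11(J'+|g|)$. List $p_0$, followed by the vertices of $\eta_1,\dots,\eta_{m+1}$ in order. Consecutive terms are at distance at most $|g|$. We prove by induction along the list that, for $x\in\eta_t$, the path $\sigma_x$ passes within distance $J$ of each of $p_0,\dots,p_{t-1}$.

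Let $x^-$ be the term before $x$. Then $\sigma_{x^-}$ passes within distance $J$ of each of $p_0,\dots,p_{t-1}$. This is the induction hypothesis, together with the fact that $x^-=p_{t-1}$ when $x$ is the first vertex of $\eta_t$. Hence $\sigma_x$ passes within distance $J'$ of these points. It contains $p_0$, so fix $0<i<t$. A vertex $u$ of $\sigma_x$ within distance $J'$ of $p_{i-1}$ satisfies
\[d(u,P_i)\le J'+|g|=(L-J'-|g|)/10\le d(u,p_i)/10 .\]
If $i+1<t$, then a vertex $v$ within distance $J'$ of $p_{i+1}$ likewise satisfies $d(v,P_{i+1})\le d(v,p_i)/10$. If $i+1=t$, then either $d(x,p_i)\le J$ already, or $v=x$ satisfies this inequality. By Lemma \ref{lem:corner}, translated by $p_i$, the path $\sigma_x$ passes within distance $J$ of $p_i$. This completes the induction.

The last term of the list is $e$, and $\sigma_e$ has length at most $\kappa$. So $L-|g|\le|p_1|\le J+\kappa$, a contradiction.

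\emph{Case (5).} Here we follow \cite{HL}. Join the $\eta_t$ by the geodesics $[p_i,p_ig^{\epsilon_i}]$ to form a closed path $\eta$ from $p_0$ to $p_{m+1}$, of length at least $L$. A subpath of length less than $L$ meets at most one of the joining geodesics. By Lemma \ref{lem:corner}, a geodesic from a vertex of $\eta_i$ to a vertex of $\eta_{i+1}$ passes within distance $J$ of $p_i$. So the length of such a subpath exceeds the distance between its endpoints by at most $2J+2|g|$.

Such a subpath is also a concatenation of at most three geodesics, and by stability these are Morse with a gauge independent of $L$. A union of two Morse sets with a common point is Morse, with a gauge depending only on the two given gauges. (This is standard: split a quasi-geodesic at its point nearest to the common point, and join each half to the common point by a geodesic.) Hence the subpaths of $\eta$ of length less than $L$ are $M$-Morse $\kappa_1$-quasi-geodesics, with $M$ and $\kappa_1$ independent of $L$. For large $L$, the path $\eta$ is then a $\kappa'$-quasi-geodesic with $\kappa'$ independent of $L$. As $\eta$ is closed, this is impossible once $L>\kappa'$.
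\end{proof}

The last step is the usual Poincar\'e series criterion; compare \cite{DPPS,Yang,HL}.

\begin{proof}[Proof of Theorem \ref{thm:D}, cases (4) and (5)]
Fix $A$, and let $L$ be as in Proposition \ref{prop:free}. Let $T$ be a maximal subset of $\{h\in H:|h|\ge L\}$ whose elements are pairwise at distance at least $L$. The elements $tg$ with $t\in T$ freely generate a free monoid. Indeed, consider a non-trivial relation $t_1g\cdots t_ag=t_1'g\cdots t_b'g$ and cancel its common prefix. If one side is now empty, then the other side gives a product $gt_2\cdots t_ag\in H$. Otherwise $t_1\ne t_1'$ and $g^{-1}t_a^{-1}\cdots g^{-1}(t_1^{-1}t_1')g\cdots t_b'g=e$. Both are excluded by Proposition \ref{prop:free}.

By Lemma \ref{lem:annuli}, $\sum_{h\in H}\lambda_H^{-|h|}$ diverges. All but finitely many elements of $H$ lie in $N_L(T)$, so $\sum_{t\in T}\lambda_H^{-|t|}$ diverges too. Hence there are a finite set $T_0\subseteq T$ and $\mu>\lambda_H$ with $\sum_{t\in T_0}\mu^{-|t|-|g|}\ge1$. Then
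\[\sum_{x\in G}\mu^{-|x|}\ \ge\ \sum_{a\ge0}\Bigl(\sum_{t\in T_0}\mu^{-|t|-|g|}\Bigr)^a=\infty,\]
and so $\lambda_G\ge\mu>\lambda_H$.
\end{proof}

\end{document}
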